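# First order algorithms for Wasserstein barycenters under a variance inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the computation of the Wasserstein barycenter of a distribution $Q$ over probability measures on $\mathbb R^D$. Fast global rates for gradient methods are known when $Q$ is supported on Gaussians, where a variance inequality can be upgraded to a Polyak–Łojasiewicz inequality. We show that the variance inequality alone is enough, for arbitrary measures with four moments, even though plain gradient descent may then converge to the wrong point. Our algorithm reaches accuracy $\varepsilon$ with $O((D+\ln(1/\varepsilon))\ln(1/\varepsilon))$ gradient evaluations. Its stochastic version makes one pass over $n$ samples and attains the parametric rate $1/n$, with a leading constant that is dimension-free and minimax optimal up to a universal factor. The analysis combines the convexity of the barycenter functional along mixtures with its smoothness along geodesics, and needs no regularity of the iterates.

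## 1. Introduction

Let $Q$ be a probability distribution over the space $\mathcal P_2(\mathbb R^D)$ of probability measures with finite second moment. It may be the empirical distribution of a data set of measures, or an unknown population from which we draw samples $\mu_1,\dots,\mu_n$. A *Wasserstein barycenter* [AC11, LL17] of $Q$ is a minimizer $\bar b$ of
$$G(b):=\frac12\int W_2^2(b,\mu)\,\mathrm dQ(\mu).$$
The gradient of $G$ at $b$ is an average of solutions of ordinary transport problems from $b$ to $\mu$. We ask how many gradients are needed to find $\bar b$.

The difficulty is that $G$ is not geodesically convex. Gradient descent (GD) and stochastic gradient descent (SGD) on Wasserstein space are known to converge when $G$ has a unique stationary point [ABCM16, ZP19, BFRT25], but these results give no rate for the distance to $\bar b$.

Chewi, Maunu, Rigollet and Stromme [CMRS20] proposed a route to global rates. For general $Q$, they showed that $G$ is smooth and gave a condition under which it grows quadratically around $\bar b$, a property known as a *variance inequality*. From it they derived an integrated Polyak–Łojasiewicz (PL) inequality. Turning this into a true PL inequality requires control of the iterates, which they obtained for Gaussian measures. In that case they proved a linear rate for GD and the rate $1/n$ for SGD. The Gaussian theory has since been made dimension-free [ACGS21, Afh26].

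Beyond Gaussians, the global guarantees that we know of for methods driven by transport computations are those of nonsmooth convex optimization. After $T$ steps they give an objective error of order $T^{-1/2}$, up to logarithms. This is the case for mirror descent [Dvi20, XZC26] and for gradient ascent on the dual problem [KZZC25]. Exponential convergence is known for entropically regularized barycenters [Chi23], at a rate that degenerates with the regularization.

The statistical theory has a similar gap. A variance inequality and a bound on metric entropy give nonparametric rates for the empirical barycenter [ALP20]. The dimension-free parametric rate of [LPRS23] requires the potentials from $\bar b$ to be $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$.

This paper shows that a variance inequality suffices for both purposes. The algorithm has to change, because the variance inequality does not exclude spurious attractors of GD. We therefore let each particle split its mass among destinations at several scales. Progress is measured using the convexity of $G$ along mixtures, and geodesic smoothness controls the errors.

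Several ingredients come from earlier work: mirror descent [NY83], the weighted entropy of multi-scale online learning [BDHN19], and restarts under quadratic growth [HK14, JN14]. Chizat [Chi22] combined transport with reweighting to obtain fast global convergence for smooth problems with a sparse nondegenerate minimizer. Two estimates make these tools work for barycenters. Kantorovich potentials can be truncated at a negligible cost (Lemma 10), and their nonlinear part is of second order on average, however irregular they are (Lemma 11).

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_b$ for the norm of $L^2(b)$, and $a_+=\max(a,0)$. We set
$$\Delta(b):=G(b)-G(\bar b),\qquad \operatorname{var}(Q):=2G(\bar b).$$
The letters $C,C_1,c$ denote positive universal constants.

## 2. Main results

We make two assumptions. The first is the variance inequality, with a constant $\alpha\in(0,1]$:
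$$\Delta(b)\ge\frac\alpha2\,W_2^2(b,\bar b)\qquad\text{for all }b\in\mathcal P_2(\mathbb R^D).\tag{V}$$
The second is a moment bound:
$$\iint|y|^4\,\mathrm d\mu(y)\,\mathrm dQ(\mu)\le M^4.\tag{M}$$
The measures may be discrete, singular or unbounded.

For measures with densities, [CMRS20, Theorem 6] proves (V) whenever the Kantorovich potentials from $\bar b$ to $\mu$ can be chosen to be $\alpha(\mu)$-strongly convex and to average to $|\cdot|^2/2$. The constant is $\alpha=\int\alpha(\mu)\,\mathrm dQ(\mu)$. This covers well-conditioned Gaussians, and unbiased deformations of an arbitrary template density by gradients of strongly convex functions. Condition (V) also holds, for some $\alpha>0$, for every finite family of finitely supported measures with a unique barycenter (Appendix B.2).

Our algorithms access $Q$ through first order queries, defined precisely in Section 3.1. A *stochastic query* at $b$ draws a fresh $\mu\sim Q$ and returns a Kantorovich potential from $b$ to $\mu$ together with its gradient. An *exact query* returns the average of these objects over $Q$. Each query involves the same transport problems as one step of SGD or GD, respectively.

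**Theorem 1.** *Assume* (V) *and* (M)*, and let $0<\varepsilon<M^2$. With exact queries, Anchored Descent (Algorithm 2) returns a measure $\hat b$ such that*
$$\frac\alpha2W_2^2(\hat b,\bar b)\le G(\hat b)-G(\bar b)\le\varepsilon .$$
*The number of queries is at most*
$$\frac C{\alpha^2}\Bigl(D\ln\frac2\alpha+\ln\frac{M^2}\varepsilon\Bigr)\ln\frac{2M^2}\varepsilon .$$

For fixed $\alpha$, the error thus decreases by a constant factor every $O(D)$ queries until it is exponentially small in $D$. After that it decreases like $\exp(-c\alpha\sqrt T)$ in the number $T$ of queries.

**Theorem 2.** *Assume* (V) *and* (M)*, and let $\sigma^2\ge\operatorname{var}(Q)$. For every $n\ge1$, Algorithm 2 with stochastic queries and a suitable target accuracy uses at most $n$ samples, each of them once. It returns a measure $\hat b_n$ such that*
$$\mathbb E\,W_2^2(\hat b_n,\bar b)\le\frac2\alpha\,\mathbb E\,\Delta(\hat b_n)\le \frac{C\sigma^2}{\alpha^2n}+\frac{CM^2}{\alpha^4}\Bigl(\frac{D\ln(2/\alpha)+\ln n}{n}\Bigr)^{3/2}.$$

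The dimension appears only in the lower order term. For comparison, the bound of [LPRS23] for the empirical barycenter is $4\operatorname{var}(Q)/[(1-\beta+\alpha)^2n]$ when $\beta-\alpha<1$. Theorem 2 gives a leading term of the same form for every $\alpha>0$, with no smoothness of the potentials.

If the barycenter has a density bounded above and below, a simpler algorithm converges linearly at all accuracies. Its rate depends on the ratio of the two bounds, which can be exponentially small in $D$.

**Theorem 3.** *Assume* (V)*. Suppose that $Q$-almost every $\mu$ is supported in the closure of a bounded convex open set $\Omega$, and that $\bar b$ has a density on $\Omega$ with values in $[\lambda_0,\lambda_1]\subset(0,\infty)$. Put $\zeta=\lambda_0/\lambda_1$. Then the iterates* (3.9) *satisfy*
$$W_2^2(b_T,\bar b)\le\frac1\zeta\Bigl(1-\frac{\alpha\zeta}4\Bigr)^TW_2^2(b_0,\bar b).$$

The next result shows that plain GD does not have these guarantees, and that the leading term of Theorem 2 cannot be improved.

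**Proposition 4.** *Let $D=2$ and $M=1$.*

1. *There is a $Q$ satisfying* (V) *and* (M) *such that, for a set of initial points of positive $Q$-probability, Wasserstein GD with unit step size converges to a measure other than $\bar b$.*
2. *Let $\alpha\le1/5000$ and $n\ge\alpha^{-2}$. There are two distributions of equal variance, both satisfying* (V) *and* (M)*, such that every estimator based on $n$ samples has $\mathbb E\,W_2^2(\hat b,\bar b)\ge c\operatorname{var}(Q)/(\alpha^2n)$ under one of them.*

**Remark 5.** The theorems count queries, and the algorithms take $\alpha$, $M$ and $\sigma$ (or the density bounds) as inputs. The iterates of Algorithm 2 live on a set of at most $(3000M^2/\varepsilon)^D$ points, so a single step is expensive in high dimension. Some such cost is to be expected. Approximating a density requires exponentially many atoms, and the general problem is NP-hard [AB22]. We do not know whether the factor $D$ or the second logarithm in Theorem 1 is necessary. For Gaussians, the specialized results cited above are sharper.

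## 3. First order methods on Wasserstein space

### 3.1. Notation and background on optimal transport

Let $b,\mu\in\mathcal P_2(\mathbb R^D)$ and let $(X,Y)$ be an optimal coupling of them. By [Vil03, Chapter 2], there is a convex function $\varphi_{b\to\mu}$, the *Kantorovich potential*, that solves the dual problem and satisfies $Y\in\partial\varphi_{b\to\mu}(X)$ almost surely. Define
$$T_{b\to\mu}(x):=\mathbb E[Y\mid X=x],\qquad g_{b\to\mu}:=\mathrm{id}-T_{b\to\mu},\qquad\psi_{b\to\mu}:=\tfrac12|\cdot|^2-\varphi_{b\to\mu}.$$
If $b$ has a density, then $T_{b\to\mu}$ is the Brenier map and $g_{b\to\mu}=\nabla\psi_{b\to\mu}$. If $b$ is finitely supported, we use only the values at its atoms, and we normalize the potential to vanish at one of them. These objects need not be unique, and any measurable choice is allowed.

A stochastic query at $b$ returns $(\psi_{b\to\mu},g_{b\to\mu})$ for a fresh $\mu\sim Q$. An exact query returns
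$$\int\psi_{b\to\mu}\,\mathrm dQ(\mu)\qquad\text{and}\qquad\nabla G(b):=\int g_{b\to\mu}\,\mathrm dQ(\mu).$$
In this notation, Wasserstein GD is the iteration $b\mapsto(\mathrm{id}-\nabla G(b))_\#b$.

### 3.2. Properties of the barycenter functional

The following facts are standard; see [CMRS20, Theorem 7] for the smoothness inequality. We include the proof because our iterates have no density.

**Lemma 6.** *Let $(F,\psi,g)$ be either $(\frac12W_2^2(\cdot,\mu),\psi_{b\to\mu},g_{b\to\mu})$ or the average of this triple over $Q$.*

(a) *(Convexity along mixtures.) If $b$ is finitely supported and $\operatorname{supp}\nu\subset\operatorname{supp}b$, then*
$$F(\nu)\ge F(b)+\int\psi\,\mathrm d(\nu-b).\tag{3.1}$$
*Moreover, for any two atoms $x,y$ of $b$,*
$$H(x,y):=\langle g(x),y-x\rangle+\tfrac12|y-x|^2-[\psi(y)-\psi(x)]\ge0.\tag{3.2}$$

(b) *(Smoothness.) For any $b\in\mathcal P_2(\mathbb R^D)$ and any square integrable pair $(X,X')$ with $X\sim b$,*
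$$F(\operatorname{law}X')\le F(b)+\mathbb E\langle g(X),X'-X\rangle+\tfrac12\mathbb E|X'-X|^2.\tag{3.3}$$

(c) *For any $b$ and $\mu$, we have $\|g_{b\to\mu}\|_b^2\le W_2^2(b,\mu)$ and $\int|T_{b\to\mu}|^4\,\mathrm db\le\int|y|^4\,\mathrm d\mu$.*

(d) *For any $b$,*
$$\|\nabla G(b)\|_b^2\le2\Delta(b)\le W_2^2(b,\bar b).\tag{3.4}$$
*In particular $\nabla G(\bar b)=0$. Under* (M)*, we also have $\int|z|^4\,\mathrm d\bar b\le M^4$.*

*Proof.* Consider first a single $\mu$. The dual pair that is optimal for $(b,\mu)$ is feasible for $(\nu,\mu)$, which gives (3.1). Next,
$$H(x,y)=\varphi_{b\to\mu}(y)-\varphi_{b\to\mu}(x)-\langle T_{b\to\mu}(x),y-x\rangle .$$
This is nonnegative because $T_{b\to\mu}(x)$ is an average of subgradients at $x$. For (3.3), draw $Y$ given $X$ from the optimal coupling, conditionally independently of $X'$, and expand $\frac12\mathbb E|(X-Y)+(X'-X)|^2$. Part (c) is Jensen's inequality.

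By (3.2), the increment $\varphi_{b\to\mu}(y)-\varphi_{b\to\mu}(x)$ lies between $\langle T_{b\to\mu}(x),y-x\rangle$ and $\langle T_{b\to\mu}(y),y-x\rangle$. It is therefore $Q$-integrable, and (a) and (b) can be averaged over $Q$.

Taking $F=G$ and $X'=X-\nabla G(b)(X)$ in (3.3) gives the first inequality in (3.4), and hence $\nabla G(\bar b)=0$. The second inequality is then (3.3) at $\bar b$. Finally, $z=\int T_{\bar b\to\mu}(z)\,\mathrm dQ(\mu)$ for $\bar b$-almost every $z$, so Jensen's inequality and (c) give the moment bound. ∎

### 3.3. Descent algorithms

#### 3.3.1. One epoch

All iterates are supported on a finite set $\mathcal X\subset\mathbb R^D$. An epoch starts from a measure $\rho$ on $\mathcal X$, the *anchor*. It also takes a radius $R>0$, which is a guess for $W_2(\rho,\bar b)$, a tolerance $\gamma$, a step size $h$ and a truncation level $K$.

Let $J\ge0$ be the smallest integer with $2^JR\ge\operatorname{diam}\mathcal X$, and set
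$$\delta:=\sqrt{\frac\gamma{20}},\qquad\eta:=\frac\gamma{2K},\qquad s(x,y):=R^2+|y-x|^2,\qquad\Lambda:=D\ln\frac3\delta+(J+1)\ln8 .$$

Each atom $x$ of $\rho$ maintains a distribution $\pi^x$ over destinations, initialized as follows. For $0\le j\le J$, let $\mathcal N_j(x)$ be a maximal subset of $\{y\in\mathcal X:|y-x|\le2^jR\}$ whose points are more than $\delta2^jR$ apart. Let $q^x$ be the probability measure proportional to $\sum_{j=0}^J8^{-j}\,\mathrm{Unif}(\mathcal N_j(x))$.

For probability vectors $p,\pi$ on $\operatorname{supp}q^x$, with $\pi$ positive, define the Bregman divergence
$$\mathsf D_x(p,\pi):=\frac1{2h}\Bigl|\sum_yy\,[p(y)-\pi(y)]\Bigr|^2+\frac1\eta\sum_ys(x,y)\Bigl[p(y)\ln\frac{p(y)}{\pi(y)}-p(y)+\pi(y)\Bigr].\tag{3.5}$$

> **Algorithm 1.** $\mathrm{Epoch}(\rho,R,\gamma,h,K)$
>
> 1. Set $N=\lceil\max\{4/(h\gamma),\,6K\Lambda/\gamma^2\}\rceil$, and $\pi_1^x=q^x$ for each atom $x$ of $\rho$.
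> 2. For $t=1,\dots,N$:
>    - Set $\nu_t=\sum_x\rho(x)\pi_t^x$ and $b_t=\frac12\rho+\frac12\nu_t$.
>    - Query at $b_t$ to get $(\psi_t,g_t)$, and form $H_t$ by (3.2).
>    - Set $\ell_t(x,y)=\langle g_t(x),y-x\rangle+(\frac12+\gamma)|y-x|^2-\min\{H_t(x,y),\,Ks(x,y)\}$.
>    - For each $x$, let $\pi_{t+1}^x$ minimize $\sum_yp(y)\ell_t(x,y)+\mathsf D_x(p,\pi_t^x)$ over probability vectors $p$ on $\operatorname{supp}q^x$.
> 3. Return $\rho^+=\frac1N\sum_{t=1}^Nb_t$.

The entropy has infinite slope at the boundary, so $\pi_t^x$ has the same support as $q^x$. Every point at which $\psi_t$ is evaluated is therefore an atom of $b_t$.

Up to the truncation and a small penalty, $\ell_t(x,y)$ is the change $\psi_t(y)-\psi_t(x)$ of the potential. Its linear part is paired with the first term of (3.5). These two alone would move the mean of $\pi^x$ by $-hg_t(x)$, as in a Wasserstein gradient step. The rest of $\ell_t$ is paired with the entropy. This separation is the reason why the dimension does not multiply $\operatorname{var}(Q)$ in Theorem 2.

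Our main estimate does not use the variance inequality.

**Theorem 7 (Progress in one epoch).** *Assume* (M)*. Let $0<\gamma\le1/8$ and $0<h\le1/20$, and suppose that*
$$\|\operatorname{dist}(\cdot,\mathcal X)\|_{\bar b}\le2\delta R.\tag{3.6}$$
*With exact queries, take $K=21$ and put $v=0$. With stochastic queries, take any $K\ge1$ with $K^3\ge M^4/(\gamma R^4)$ and put $v=\operatorname{var}(Q)$. Then*
$$\mathbb E\,\Delta(\rho^+)\le\frac59\Bigl[\Delta(\rho)+hv+6\gamma\bigl(R^2+W_2^2(\rho,\bar b)\bigr)\Bigr].\tag{3.7}$$

#### 3.3.2. Anchored Descent

The full algorithm runs epochs with decreasing radii.

> **Algorithm 2.** Anchored Descent with target accuracy $\varepsilon$
>
> 1. Set $\tau=\sqrt{\varepsilon/1000}$. Let $\mathcal X$ be a maximal $\tau$-separated subset of the ball $\{|x|\le M^2/\tau\}$ that contains the origin. Let $\rho_0$ be the point mass at the origin.
> 2. For $k=0,1,\dots$, as long as $\varepsilon_k:=(3/4)^kM^2$ exceeds $\varepsilon$, set
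> $$\rho_{k+1}=\mathrm{Epoch}\bigl(\rho_k,\ \sqrt{2\varepsilon_k/\alpha},\ \alpha/100,\ h_k,\ K_k\bigr).$$
> 3. Return the last anchor.

With exact queries we take $h_k=1/20$ and $K_k=21$. With stochastic queries we take
$$h_k=\min\Bigl\{\frac1{20},\frac{\varepsilon_k}{10\sigma^2}\Bigr\},\qquad K_k=3\Bigl(\frac{M^2}{\varepsilon_k}\Bigr)^{2/3}.\tag{3.8}$$

#### 3.3.3. Barycenters with bounded density

In the setting of Theorem 3, let $\mathcal C$ be the set of probability densities on $\Omega$ with values in $[\lambda_0,\lambda_1]$. For $f$ of mean zero, let
$$\|f\|_{-1}:=\sup\Bigl\{\int uf:\|\nabla u\|_{L^2(\Omega)}\le1\Bigr\}$$
be the norm of the Hilbert space $\dot H^{-1}(\Omega)$. Start from any $b_0\in\mathcal C$. With $\psi_t$ returned by an exact query at $b_t$, set
$$b_{t+1}:=\operatorname*{argmin}_{b\in\mathcal C}\Bigl\{\int\psi_t\,\mathrm db+\frac1{\lambda_0}\|b-b_t\|_{-1}^2\Bigr\}.\tag{3.9}$$

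## 4. Proof of the main results

The proof of Theorem 7 has three steps.

(i) We round an optimal coupling of $\rho$ and $\bar b$ to the available destinations.

(ii) We bound $\Delta(b_t)$ by the regret of the particles against this coupling, despite the truncation.

(iii) We bound the regret, using that $H_t$ is small on average.

### 4.1. Analysis of one epoch

Work under the assumptions of Theorem 7. Put $W:=W_2(\rho,\bar b)$ and $S^2:=R^2+W^2$. Let $(X,Z)$ be an optimal coupling of $\rho$ and $\bar b$, independent of the samples. We write $\mathbf E$ for the expectation over $(X,Z)$ alone, and $\mathbb E_t$ for the expectation over the $t$-th sample given the earlier ones. With exact queries, $\mathbb E_t$ has no effect. For a function $f(x,y)$, set
$$\pi_t[f]:=\sum_{x,y}\rho(x)\pi_t^x(y)f(x,y),\qquad V_t:=\pi_t\bigl[|y-x|^2\bigr].$$
We use repeatedly that $\rho\le2b_t$.

The first two lemmas are routine, and are proved in Appendix A.

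**Lemma 8.** *There is a function $Y$ of $(X,Z)$, with $Y\in\operatorname{supp}q^X$, such that*
$$\mathbf E|Y-Z|^2\le\gamma S^2,\qquad\mathbf E|Y-X|^2\le2S^2,\qquad\mathbf E\,\mathsf D_X(\mathbb 1_Y,q^X)\le2\gamma NS^2 .$$
*Here $\mathbb 1_Y$ is the point mass at $Y$.*

Define the regret at step $t$ by
$$\mathrm{Reg}_t:=\pi_t[\ell_t]-\mathbf E\,\ell_t(X,Y).$$

**Lemma 9.** *For every realization of the samples,*
$$\sum_{t=1}^N\mathrm{Reg}_t\le2\gamma NS^2+\sum_{t=1}^N\Bigl(\frac h2\|g_t\|_\rho^2+\eta V_t+\eta K\,\pi_t[H_t]\Bigr).$$

We turn to step (ii). The potential $\psi_t$ may be very steep at points to which $b_t$ gives little mass, so we have no direct bound on the part of $H_t(X,Y)$ removed by the truncation. Instead, we compare $b_t$ with a measure in which the affected particles stay in place. Smoothness at $\bar b$ bounds the cost of this change.

**Lemma 10 (Truncation).** *For every $t$,*
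$$\frac{19}{10}\Delta(b_t)\le\Delta(\rho)+\mathbb E_t\,\mathrm{Reg}_t-\gamma V_t+\frac72\gamma S^2 .$$

*Proof.* With exact queries, let $F=G$ and $\bar g=0$. With stochastic queries, let $F=\frac12W_2^2(\cdot,\mu_t)$ and $\bar g=g_{\bar b\to\mu_t}$. In both cases $\mathbb E_tF=G$, and $\mathbb E_t\bar g=0$ by Lemma 6(d). Put
$$\bar T:=\mathrm{id}-\bar g,\qquad T_t:=\mathrm{id}-g_t,\qquad\ell^\circ(x,y):=\ell_t(x,y)-\gamma|y-x|^2 .$$
By (3.2), we have $\ell^\circ(x,y)\ge\psi_t(y)-\psi_t(x)$, with equality unless $H_t(x,y)>Ks(x,y)$.

Let $A$ be the event $\{H_t(X,Y)>Ks(X,Y)\}$. Define $Y':=X$ on $A$ and $Y':=Y$ otherwise. Let $\nu'$ be the law of $Y'$ under $\mathbf E$; it is supported on atoms of $b_t$. Adding (3.1) for $\rho$ and for $\nu'$ gives
$$2F(b_t)-F(\rho)-F(\nu')\le\int\psi_t\,\mathrm d(\nu_t-\rho)-\int\psi_t\,\mathrm d(\nu'-\rho)\le\pi_t[\ell^\circ]-\mathbf E\bigl[\ell^\circ(X,Y)\mathbb 1_{A^c}\bigr].$$
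By (3.3) at $\bar b$, we have $F(\nu')\le F(\bar b)+\mathbf E\,u(Y')$, where
$$u(y):=\langle\bar g(Z),y-Z\rangle+\tfrac12|y-Z|^2 .$$
On the event $A$,
$$\begin{aligned}u(X)-u(Y)&=\tfrac12|X|^2-\tfrac12|Y|^2+\langle\bar T(Z),Y-X\rangle,\\ \ell^\circ(X,Y)&=\tfrac12|Y|^2-\tfrac12|X|^2-\langle T_t(X),Y-X\rangle-Ks(X,Y).\end{aligned}$$
The quadratic terms cancel in the sum of these two lines. Therefore
$$2F(b_t)-F(\rho)-F(\bar b)\le\pi_t[\ell^\circ]-\mathbf E\,\ell^\circ(X,Y)+\mathbf E\,u(Y)+\mathcal E,$$
where
$$\mathcal E:=\mathbf E\bigl(\langle\bar T(Z)-T_t(X),Y-X\rangle-Ks(X,Y)\bigr)_+ .$$

Now apply $\mathbb E_t$. Since $Y$ does not depend on the samples, $\mathbb E_t\mathbf E\,u(Y)=\frac12\mathbf E|Y-Z|^2\le\frac12\gamma S^2$. Replacing $\ell^\circ$ by $\ell_t$ and using $\mathbf E|Y-X|^2\le2S^2$, we get
$$2\Delta(b_t)\le\Delta(\rho)+\mathbb E_t\,\mathrm{Reg}_t-\gamma V_t+\tfrac52\gamma S^2+\mathbb E_t\mathcal E .$$
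It remains to show that $\mathbb E_t\mathcal E\le\gamma S^2+\frac1{10}\Delta(b_t)$. Write $\xi=Y-X$.

*Exact queries.* Here $\bar T(Z)-T_t(X)=\xi+w$, with $w=Z-Y+g_t(X)$. Since $K=21$,
$$\langle\xi+w,\xi\rangle-Ks(X,Y)\le\langle w,\xi\rangle-20|\xi|^2\le\frac{|w|^2}{80}.$$
By (3.4), $\|g_t\|_\rho^2\le2\|g_t\|_{b_t}^2\le4\Delta(b_t)$. Hence $\mathcal E\le[2\gamma S^2+8\Delta(b_t)]/80$, which suffices.

*Stochastic queries.* Let $w=\bar T(Z)-T_t(X)$. Using $(a-a')_+\le a^2/(4a')$ for $a'>0$,
$$\bigl(\langle w,\xi\rangle-K|\xi|^2-KR^2\bigr)_+\le\Bigl(\frac{|w|^2}{4K}-KR^2\Bigr)_+\le\frac{|w|^4}{64K^3R^2}.$$
Lemma 6(c) and $\rho\le2b_t$ give $\mathbb E_t\mathbf E|w|^4\le8(M^4+2M^4)$. Thus $\mathbb E_t\mathcal E\le M^4/(K^3R^2)\le\gamma R^2$. ∎

For step (iii), note that a single potential may have kinks, across which $H_t(x,y)$ is of order $|y-x|$ rather than $|y-x|^2$. On average, however, it is always of second order.

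**Lemma 11 (Average nonlinearity).** *For every $t$, we have $\mathbb E_t\,\pi_t[H_t]\le V_t+W^2$.*

*Proof.* Let $F$ be as in the previous proof. Since $\rho-\nu_t=2(\rho-b_t)$, relations (3.2) and (3.1) give
$$\pi_t[H_t]\le\pi_t\bigl[\langle g_t(x),y-x\rangle\bigr]+\tfrac12V_t+2[F(\rho)-F(b_t)].$$
The measures $\pi_t^x$ do not depend on the $t$-th sample, and $\mathbb E_tg_t=\nabla G(b_t)$. By (3.4), the expectation of the first term is therefore at most
$$\tfrac12\|\nabla G(b_t)\|_\rho^2+\tfrac12V_t\le2\Delta(b_t)+\tfrac12V_t .$$
The expectation of the last term is $2\Delta(\rho)-2\Delta(b_t)$. Hence $\mathbb E_t\pi_t[H_t]\le V_t+2\Delta(\rho)$, and $2\Delta(\rho)\le W^2$ by (3.4). ∎

*Proof of Theorem 7.* By Lemma 6(c) and (d), both kinds of query satisfy $\mathbb E_t\|g_t\|_{b_t}^2\le2\Delta(b_t)+v$. Since $h\le1/20$,
$$\frac h2\,\mathbb E_t\|g_t\|_\rho^2\le\frac1{10}\Delta(b_t)+hv .$$
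Lemma 11, together with $K\ge1$ and $\eta=\gamma/(2K)$, gives
$$\eta V_t+\eta K\,\mathbb E_t\pi_t[H_t]\le\gamma V_t+\tfrac12\gamma S^2 .$$
Insert these bounds in the expectation of Lemma 9, and combine the result with Lemma 10 summed over $t$. The terms $\gamma V_t$ cancel, and we obtain
$$\frac95\cdot\frac1N\sum_{t=1}^N\mathbb E\,\Delta(b_t)\le\Delta(\rho)+hv+\Bigl(\frac72+\frac12+2\Bigr)\gamma S^2 .$$
Finally, $G$ is convex along mixtures, so $\Delta(\rho^+)\le\frac1N\sum_t\Delta(b_t)$. ∎

### 4.2. Proof of Theorems 1 and 2

Let $\varepsilon<M^2$. Write $\gamma=\alpha/100$ and $R_k^2=2\varepsilon_k/\alpha$.

*The hypotheses of Theorem 7.* For every $z\in\mathbb R^D$,
$$\operatorname{dist}(z,\mathcal X)\le\tau+\Bigl(|z|-\frac{M^2}\tau\Bigr)_+\le\tau+\frac{\tau|z|^2}{4M^2}.$$
By Lemma 6(d), it follows that $\|\operatorname{dist}(\cdot,\mathcal X)\|_{\bar b}\le2\tau$. In every epoch $\delta^2R_k^2=\varepsilon_k/1000\ge\tau^2$, so (3.6) holds. With stochastic queries, we also have $K_k\ge1$ and
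$$K_k^3=\frac{27M^4}{\varepsilon_k^2}\ge\frac{25\alpha M^4}{\varepsilon_k^2}=\frac{M^4}{\gamma R_k^4}.$$

*Accuracy.* We show by induction that $\mathbb E\,\Delta(\rho_k)\le\varepsilon_k$. For $k=0$, Lemma 6(d) gives $\Delta(\rho_0)\le\frac12\int|z|^2\,\mathrm d\bar b\le M^2$. If the claim holds for $k$, then (V) yields
$$\mathbb E\,W_2^2(\rho_k,\bar b)\le R_k^2.\tag{4.1}$$
Apply Theorem 7 conditionally on $\rho_k$, and take expectations. Since $h_kv\le\varepsilon_k/10$ and $12\gamma R_k^2=0.24\,\varepsilon_k$,
$$\mathbb E\,\Delta(\rho_{k+1})\le\tfrac59(1+0.1+0.24)\,\varepsilon_k\le\tfrac34\varepsilon_k .$$
The output therefore satisfies $\mathbb E\,\Delta(\hat b)\le\varepsilon$.

*Number of queries.* In every epoch, $\operatorname{diam}\mathcal X/R_k\le45M^2/\varepsilon$ and $\delta=\sqrt{\alpha/2000}$. Hence
$$\Lambda\le CL(\varepsilon),\qquad\text{where}\quad L(\varepsilon):=D\ln\frac2\alpha+\ln\frac{M^2}\varepsilon .$$
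There are at most $C\ln(2M^2/\varepsilon)$ epochs. With exact queries, each has length at most $CL(\varepsilon)/\alpha^2$. This proves Theorem 1.

With stochastic queries, epoch $k$ has length at most
$$C\Bigl[\frac{\sigma^2}{\alpha\varepsilon_k}+\frac{L(\varepsilon)}{\alpha^2}\Bigl(\frac{M^2}{\varepsilon_k}\Bigr)^{2/3}\Bigr].$$
Both terms grow geometrically in $k$. So, for some universal $C_1\ge1$, the total number of samples is at most
$$C_1\Bigl[\frac{\sigma^2}{\alpha\varepsilon}+\frac{L(\varepsilon)}{\alpha^2}\Bigl(\frac{M^2}\varepsilon\Bigr)^{2/3}\Bigr].\tag{4.2}$$
Given $n$, put $L_n=D\ln(2/\alpha)+\ln n$ and choose
$$\varepsilon=\frac{2C_1\sigma^2}{\alpha n}+M^2\Bigl(\frac{3C_1L_n}{\alpha^2n}\Bigr)^{3/2}.$$
If $\varepsilon\ge M^2$, no epoch is run, and $\Delta(\rho_0)\le\varepsilon$. Otherwise, $M^2/\varepsilon\le n^{3/2}$ gives $L(\varepsilon)\le\frac32L_n$, so each of the two terms in (4.2) contributes at most $n/2$. In both cases $\mathbb E\,\Delta(\hat b_n)\le\varepsilon$, and (V) completes the proof of Theorem 2. ∎

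**Remark 12 (Weaker growth).** The bound on $\Delta$ used (V) only through (4.1). Suppose instead that $\Delta(b)\ge aW_2^p(b,\bar b)$ for some $a>0$ and $p>2$. With exact queries, replace $\alpha$ in epoch $k$ by $\min\{1,2\varepsilon_k(a/\varepsilon_k)^{2/p}\}$. Then (4.1) still holds. Accuracy $\varepsilon$ now requires of the order of $D\varepsilon^{-2+4/p}$ queries, up to logarithms and constants that depend on $a$, $p$ and $M$. This improves on $\varepsilon^{-2}$ for every finite $p$.

**Remark 13 (Other functionals).** With exact queries, the proof used only (3.1)–(3.3), quadratic growth, and the fourth moment of the minimizer. Theorem 1 therefore holds for every functional on $\mathcal P_2(\mathbb R^D)$ with these properties.

### 4.3. Proof of Theorem 3

Since $b_t\ge\lambda_0$ on $\Omega$ and the measures $\mu$ are supported in $\overline\Omega$, the potentials are uniformly Lipschitz on $\Omega$, and $\nabla\psi_t=\nabla G(b_t)$. Duality, as in (3.1), and the bound (3.4) give
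$$\int\psi_t\,\mathrm d(b_t-\bar b)\ge\Delta(b_t),\qquad\|\nabla\psi_t\|_{L^2(\Omega)}^2\le\frac2{\lambda_0}\Delta(b_t).$$
The update (3.9) is a gradient step of size $\lambda_0/2$ in $\dot H^{-1}(\Omega)$, followed by projection onto the closed convex set $\mathcal C$, which contains $\bar b$. The gradient has norm $\|\nabla\psi_t\|_{L^2(\Omega)}$. Since projections are nonexpansive,
$$\|b_{t+1}-\bar b\|_{-1}^2\le\|b_t-\bar b\|_{-1}^2-\lambda_0\Delta(b_t)+\frac{\lambda_0^2}4\cdot\frac2{\lambda_0}\Delta(b_t)=\|b_t-\bar b\|_{-1}^2-\frac{\lambda_0}2\Delta(b_t).$$
By [San15, Section 5.5.2], any two probability densities $b,b'$ on a convex domain with values in $[\lambda_0,\lambda_1]$ satisfy
$$\lambda_0W_2^2(b,b')\le\|b-b'\|_{-1}^2\le\lambda_1W_2^2(b,b').\tag{4.3}$$
With (V), this gives $\Delta(b_t)\ge\frac\alpha{2\lambda_1}\|b_t-\bar b\|_{-1}^2$. Thus $\|b_t-\bar b\|_{-1}^2$ contracts by the factor $1-\alpha\zeta/4$ at each step. Applying (4.3) at times $0$ and $T$ finishes the proof. ∎

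## Appendix A. Omitted proofs

### A.1. Proof of Lemma 8

A volume argument gives $|\mathcal N_j(x)|\le(3/\delta)^D$, and the normalizing constant of $q^x$ lies in $[1,8/7]$. Hence
$$q^x(y)\ge e^{-\Lambda}\ \text{ on }\operatorname{supp}q^x,\qquad\sum_yq^x(y)|y-x|^2\le R^2\sum_{j\ge0}8^{-j}4^j=2R^2.\tag{A.1}$$

Let $Z'$ be a point of $\mathcal X$ nearest to $Z$, and let $j\ge0$ be the smallest integer with $|Z'-X|\le2^jR$. By maximality of $\mathcal N_j(X)$, it contains a point $Y$ with
$$|Y-Z'|\le\delta2^jR\le\delta\,(R+2|Z'-X|).$$
Ties are broken by a fixed ordering of $\mathcal X$. By (3.6) and the triangle inequality in $L^2$,
$$\|Y-Z\|_{L^2}\le2\delta R+\delta(R+2W+4\delta R)\le\delta(4R+2W)\le\sqrt{20}\,\delta S=\sqrt\gamma\,S .$$
Consequently $\mathbf E|Y-X|^2\le(1+\sqrt\gamma)^2S^2\le2S^2$, and $\mathbf E\,s(X,Y)\le3S^2$.

By (A.1), for $y\in\operatorname{supp}q^x$,
$$\mathsf D_x(\mathbb 1_y,q^x)\le\frac{|y-x|^2+2R^2}h+\frac{(\Lambda-1)\,s(x,y)+3R^2}\eta .$$
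Therefore $\mathbf E\,\mathsf D_X(\mathbb 1_Y,q^X)\le(4/h+6K\Lambda/\gamma)S^2$. By the choice of $N$, this is at most $2\gamma NS^2$. ∎

### A.2. Proof of Lemma 9

Fix an atom $x$ and drop it from the notation. The optimality condition for $\pi_{t+1}$ and the three-point identity for Bregman divergences give, for every probability vector $p$,
$$\sum_y\ell_t(y)[\pi_t(y)-p(y)]\le\mathsf D(p,\pi_t)-\mathsf D(p,\pi_{t+1})+\Bigl\{\sum_y\ell_t(y)[\pi_t(y)-\pi_{t+1}(y)]-\mathsf D(\pi_{t+1},\pi_t)\Bigr\}.$$
Write $\ell_t(y)=\langle g_t(x),y-x\rangle+a(y)$. We bound the expression in braces in two parts.

By Young's inequality, the linear part of $\ell_t$ and the first term of (3.5) contribute at most $\frac h2|g_t(x)|^2$.

For the remainder, maximize over each coordinate $\pi_{t+1}(y)\ge0$ separately. With $\theta(y)=\eta a(y)/s(x,y)$, the maximum equals
$$\sum_y\pi_t(y)\frac{s(x,y)}\eta\bigl(e^{-\theta(y)}-1+\theta(y)\bigr).$$
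We have $\theta\ge-\eta K\ge-1$, so $e^{-\theta}-1+\theta\le\theta^2$. The sum is thus at most $\eta\sum_y\pi_t(y)a(y)^2/s(x,y)$. Moreover, $a(y)$ is the difference of two nonnegative numbers, one at most $|y-x|^2$ and the other equal to $\min\{H_t,Ks\}$. Hence
$$a(y)^2\le|y-x|^4+Ks(x,y)H_t(x,y)\le s(x,y)\bigl(|y-x|^2+KH_t(x,y)\bigr).$$

Now take $x=X$ and $p=\mathbb 1_Y$, sum over $t$, and apply $\mathbf E$. The divergences telescope, and Lemma 8 bounds the first of them. ∎

## Appendix B. Examples

### B.1. Proof of Proposition 4

For $u\in\mathbb R^2$, let $\mu_u$ be the uniform measure on $\{u,-u\}$, and write $e_\theta=(\cos\theta,\sin\theta)$. Fix $0<a\le1/30$ and $0\le a'\le1/30$. Let $Q$ be the law of $\mu_{e_\Theta}$, where $\Theta$ has density
$$p(\theta)=1+3a\cos2\theta-15a'\cos4\theta\ \ge\ 0.4$$
with respect to the uniform distribution on the circle. Put $U(x):=\mathbb E|\langle e_\Theta,x\rangle|$. The Fourier series $|\cos t|=\frac2\pi(1+\frac23\cos2t-\frac2{15}\cos4t+\cdots)$ gives
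$$f(\theta):=U(e_\theta)=\tfrac2\pi(1+a\cos2\theta+a'\cos4\theta).$$
Let $m=f(0)$. Then $0.4\le m^2\le0.5$ and $m-f(\theta)\ge am(1-|\cos\theta|)$.

*The variance inequality.* For $y=\pm e_\theta$,
$$\tfrac12|x-y|^2=\tfrac12|x|^2+\tfrac12-|\langle e_\theta,x\rangle|+2(-\langle x,y\rangle)_+ .$$
Let $I(b)\ge0$ be the average of the last term over the optimal couplings and over $Q$. It vanishes when $b=\mu_u$. Then
$$G(b)=\frac{1-m^2}2+\int\Bigl(\frac{|x|^2+m^2}2-U(x)\Bigr)\mathrm db(x)+I(b).$$
At $x=re_\theta$, the integrand equals $\frac12(r-m)^2+r(m-f(\theta))$, which is at least $\frac a2\operatorname{dist}(x,\{\pm me_0\})^2$. Hence $\bar b=\mu_{me_0}$ and $\operatorname{var}(Q)=1-m^2$. Moreover,
$$\Delta(b)\ge\frac a2A+I(b),\qquad\text{where}\quad A:=\int\operatorname{dist}(x,\{\pm me_0\})^2\,\mathrm db(x).$$

Moving each point to the nearer of $\pm me_0$ turns $b$ into a measure with masses $\frac12\pm w$, for some $w\ge0$. Therefore
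$$W_2^2(b,\bar b)\le2A+8m^2w\le2A+4w .$$
By Markov's inequality, the ball of radius $m/4$ around the heavier point has $b$-mass at least $\frac12+w-40A$.

The event $|\cos\Theta|\ge\frac12$ has probability at least $\frac14$. On this event, one atom of $\mu_{e_\Theta}$ has inner product at most $-m/4$ with every point of the ball, and it must receive mass at least $w-40A$ from the ball. Thus $I(b)\ge(w-40A)/16$, and
$$W_2^2(b,\bar b)\le162A+64I(b)\le\frac{324}a\Delta(b).$$
So (V) holds with $\alpha=a/162$.

*Part 1.* Take $a=a'=1/30$. One step of GD maps $\mu_u$ to $\mu_{\nabla U(u)}$. It therefore acts on the angle of $u$ by
$$\theta\mapsto\theta+\arctan\frac{f'(\theta)}{f(\theta)} .$$
The angle $\pi/2$ is a fixed point, at which the derivative is $1+f''/f=3/5$. For all $\theta$ near $\pi/2$, GD started at $\mu_{e_\theta}$ thus converges to $\mu_{(2/\pi)e_{\pi/2}}\ne\bar b$.

*Part 2.* Take $a=162\alpha$ and $a'=0$. Compare $Q$ with its rotation by the angle $t=1/(10a\sqrt n)\le0.1$. Since $p\ge0.9$, the $\chi^2$ divergence between the two laws of $\Theta$ is at most $20a^2t^2=1/(5n)$. By Pinsker's inequality, the laws of the two samples are within total variation distance $1/2$.

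The two barycenters are at distance $2m\sin(t/2)\ge t/2$. By Le Cam's two-point bound, every estimator has risk at least $t^2/64=1/(6400a^2n)$ under one of the two distributions. Since $\operatorname{var}(Q)\le1$, the claim follows. ∎

### B.2. Discrete instances

Let $Q$ put weights $w_i$ on finitely many finitely supported measures $\mu_i$, and suppose that $\bar b$ is unique. Given $b$, glue optimal couplings into $(X,Y_1,Y_2,\dots)$, and put $\bar Y=\sum_iw_iY_i$. Then
$$G(b)=\tfrac12\mathbb E|X-\bar Y|^2+\tfrac12\mathbb E\sum_iw_i|Y_i-\bar Y|^2 .$$
The last term is the objective of the multimarginal linear program. Its minimum is $G(\bar b)$, and $\bar Y\sim\bar b$ under every solution.

In a finite linear program, the excess objective of a feasible point is at least a constant times its distance to the solution set [Hof52]. Since $\bar Y$ is bounded, the excess is at least a constant times $W_2^2(\operatorname{law}\bar Y,\bar b)$. The triangle inequality then gives (V), with a constant that depends on the instance.
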